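# Spatial Regression without Positivity: Consistency and Causal Interpretation for Every Binary Treatment Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Environmental interventions are often assigned by place, so that unmeasured spatial variables may confound treatment and even determine it. The usual analysis regresses the outcome on treatment with a Gaussian process error. However, the available consistency theory requires treatment to contain non-spatial noise or to follow a stochastic model, and it does not say what the coefficient estimates when effects vary. We show that a binary treatment needs no assignment model. For Matérn regression with a nugget, well-spread sites, and every treatment map in which neither arm is negligible: (i) the implied weights have bounded total mass, so every continuous confounder is asymptotically removed, with a finite-sample bias bound; (ii) absent measured covariates, the coefficient estimates an average of the site-level effects, with nonnegative weights comparable to local overlap weights; and (iii) both conclusions hold when the hyperparameters are fitted by maximum likelihood or REML. Thus one regression behaves like overlap weighting where the arms are mixed and like a geographic regression discontinuity design where they are separated. We also give a necessary and sufficient consistency condition for intrinsic conditional autoregressive models on evolving graphs, and an analytic covariance for which consistency fails.

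## 1 Introduction

### 1.1 Place-based interventions and positivity

Cleanup programs, emission rules and zoning decisions are seldom assigned independently from site to site. Whole regions may be treated, and their shapes may reflect the same unmeasured conditions that affect health. Positivity given location then fails. The analyst has one map of treated and control sites and no credible model for how it arose. We ask what spatial regression delivers for that map.

### 1.2 Spatial regression and binary treatments

Whether a spatial error term removes confounding has long been disputed (Hodges and Reich, 2010; Paciorek, 2010). Woodward, Dominici and Zubizarreta (2025), building on Chattopadhyay and Zubizarreta (2023), expressed the generalized least squares (GLS) coefficient as a balancing weights estimator. They bounded its bias through Moran's I under a linear model with a constant effect. They also observed that the weights concentrate near sites of the opposite arm and can be negative. They left open the asymptotic theory, including that of evolving graphs, and the use of outcomes to select hyperparameters.

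The closest consistency theorem is that of Gilbert, Ogburn and Datta (2025). It covers every continuous confounder, but assumes fixed hyperparameters, a constant effect, and independent noise in the exposure. That noise plays the role of positivity (Gilbert et al., 2021). Datta and Stein (2025) and Huang (2026) allow exposures without noise by modeling exposure and confounder jointly as random fields, and Huang lists GLS with a nugget under point sampling as open. Engh (2026) treats averages over refining regions under a condition of locally exogenous variation.

A separate literature estimates jumps across a given boundary, by partial splines (Shiau, Wahba and Johnson, 1986) or by local comparisons (Keele and Titiunik, 2015; Cattaneo, Titiunik and Yu, 2025). The theory for those comparisons uses the boundary and restricts its geometry.

### 1.3 Contribution and outline

Our contributions are fourfold.

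First, we prove that the implied weights of Matérn regression have bounded $\ell_1$ norm, uniformly over treatment maps. This gives finite-sample bias and variance bounds, and consistency under every continuous confounder, without positivity or any regularity of the treated region.

Second, we identify the estimand under heterogeneous effects and show that the negative weights cancel asymptotically.

Third, we extend both results to hyperparameters fitted by likelihood, and show that a suitably tuned regression is rate optimal for the map at hand.

Fourth, we settle consistency for intrinsic conditional autoregressive (ICAR) models on bounded-degree graphs, and show that the Matérn result does not extend to all Gaussian processes.

Section 2 gives the setting, and Sections 3–6 present these contributions in order. Section 7 offers practical guidance and Section 8 discusses limitations. All proofs are in the Supplementary Materials.

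## 2 A Gaussian process model and an arbitrary treatment map

### 2.1 Sites, treatments, and outcomes

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Site $i$ has a distinct location $s_i\in D$, a treatment $Z_i\in\{0,1\}$, covariates $X_i\in\mathbb R^p$ with $p\geq 0$, and an outcome $Y_i$. We condition on locations, treatments and covariates throughout.

**Assumption 2.1** (Well-spread sites). For some $A_0$ and $r_n$, all $x\in D$ and all $r\in[r_n,1]$,
$$A_0^{-1}nr^d\le\#\{i:|s_i-x|<r\}\le A_0nr^d .$$

**Assumption 2.2** (Two arms). For some $\eta>0$, we have $\eta\le n^{-1}\sum_iZ_i\le1-\eta$.

**Assumption 2.3** (Spatial confounding). There is no interference, and the conditional mean of the potential outcome $Y_i(z)$ is $u(s_i)+z\tau(s_i)+b^\top X_i$. The errors $\epsilon_i=Y_i-\mathbb EY_i$ have covariance matrix at most $\sigma_0^2I$.

Independent locations with a density bounded above and below satisfy Assumption 2.1 with probability tending to one, with $r_n\asymp(\log n/n)^{1/d}$. In Assumption 2.3, the surfaces $u$ and $\tau$ may be nonlinear functions of any number of unmeasured spatial confounders.

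Assumption 2.2 is the only restriction on the treatment map. The map may be a deterministic function of the confounders, have a fractal boundary, or change with $n$.

### 2.2 The model and its implied weights

The working covariance is $\sigma^2I+\rho^2S$, where $S$ is the Matérn matrix
$$S_{ij}=(2\pi)^{-d}\int e^{\mathrm i\xi\cdot(s_i-s_j)}(\kappa^2+|\xi|^2)^{-m}\,d\xi,\qquad m=\nu+d/2 .$$
The smoothness $\nu>0$ is fixed and arbitrary, so $m>1$. The inverse range $\kappa$ lies in a compact interval of $(0,\infty)$. Put
$$t=\rho^2/\sigma^2,\qquad h=(nt)^{-1/(2m)},\qquad Q=(I+tS)^{-1},\qquad P=Q-\frac{Q\mathbf 1\mathbf 1^\top Q}{\mathbf 1^\top Q\mathbf 1}.$$
The length $h$ is the analogue of Silverman's (1984) equivalent bandwidth. We call $h$ *admissible* if $Kr_n\le h\le1$, where $K$ is a large constant depending on $D,\nu,A_0$ and the interval for $\kappa$. With independent locations, every fixed $t>0$ is eventually admissible.

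The GLS coefficient of $Z$ in the regression on $(\mathbf 1,Z,X)$ is $\hat\tau=l^\top Y$, where
$$l=\frac{P(Z-X\gamma)}{\mathcal I},\qquad \gamma=(X^\top PX)^{-1}X^\top PZ,\qquad \mathcal I=(Z-X\gamma)^\top P(Z-X\gamma).$$
The implied weights $w_i=(2Z_i-1)l_i$ sum to one in each arm and balance $X$ exactly. Identifying functions with their values at the sites,
$$\mathbb E\hat\tau=\sum_{i:Z_i=1}w_i\tau(s_i)+l^\top u. \tag{1}$$

Let $e_h(x)$ be the treated fraction among sites within distance $h$ of $x$. Define
$$N_h=n\int_De_h(1-e_h)\,dx,\qquad \Pi_h(dx)=\frac{n}{N_h}\,e_h(x)\{1-e_h(x)\}\,dx .$$
We call $N_h$ the *local overlap count* and $\Pi_h$ the *local overlap distribution*. When $p\ge1$, the covariates must not be locally collinear with treatment or with each other.

**Assumption 2.4** (Measured covariates; void if $p=0$). The entries of $X$ lie in $[-1,1]$. For some $c_X>0$, all admissible $h$, all $\kappa$, and all $a\in\mathbb R$, $c\in\mathbb R^p$,
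$$(aZ+Xc)^\top P(aZ+Xc)\ge c_X(a^2N_h+n|c|^2).$$

This condition can be checked without outcomes. It holds with probability tending to one if, given locations and treatments, the $X_i$ are independent with uniformly nondegenerate covariances (Supplementary Section G). Covariates that are continuous functions of location can be omitted, since they are part of $u$.

Constants in $\lesssim$ and $\asymp$ depend only on $D,\nu,A_0,\eta,p,c_X$, the interval for $\kappa$, and the exponent $\beta$ where it appears. They never depend on $n$, $h$, the sites or the treatment map. We write $C^\beta$ for the Hölder space on $\mathbb R^d$, with $C^1$ meaning bounded and Lipschitz.

## 3 A finite-sample guarantee for every treatment map

**Theorem 3.1** (Bounded weights and local balance). *Under Assumptions 2.1, 2.2 and 2.4, the following hold for every admissible $h$.*

*(i) $\mathcal I\asymp N_h\gtrsim nh$, and $\sum_iw_i^2\lesssim1/N_h$.*

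*(ii) $\sum_i|w_i|\lesssim1$.*

*(iii) If $0<\beta<m-1/2$, then $|l^\top F|\lesssim h^\beta\|F\|_{C^\beta}$ for every $F\in C^\beta$.*

*(iv) If $m>3/2$, then for every vector $U\in\mathbb R^n$,*
$$\Big|\sum_{i:Z_i=1}w_iU_i-\sum_{i:Z_i=0}w_iU_i\Big|\lesssim\max_{|s_i-s_j|\le h}|U_i-U_j| .$$

Part (iv) is the guarantee of matching within a caliper $h$. It holds up to a constant even though the regression uses all sites and has negative weights. In the plane it covers every $\nu>1/2$.

Part (ii) is the central estimate. Cauchy–Schwarz gives only $\sum|w_i|\lesssim(n/N_h)^{1/2}$, which diverges when the arms are separated by a curve. By the uniform boundedness principle, a bound like (ii) is necessary if the bias is to vanish for all continuous confounders.

**Corollary 3.2** (Universal consistency). *Let Assumptions 2.1–2.4 hold, with $u$ continuous on $\overline D$ and $\tau$ constant. If $h\to0$ through admissible values, then $\mathbb E(\hat\tau-\tau)^2\to0$ uniformly over treatment maps. If $u\in C^\beta$ with $\beta<m-1/2$, then*
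$$\mathbb E(\hat\tau-\tau)^2\lesssim\|u\|_{C^\beta}^2h^{2\beta}+\sigma_0^2/N_h .$$

The corollary follows from (1) by approximating $u$ uniformly with smooth functions and using $nh\geq nr_n\gtrsim n^{1-1/d}$.

The intuition is that a binary treatment cannot be smooth, in the spirit of Brezis (2002). A polynomial that is close to $0$ or $1$ throughout a ball is close to only one of these values. The spatial term therefore cannot absorb the treatment wherever both arms are present. The isoperimetric inequality guarantees at least order $nh$ such local comparisons.

## 4 Understanding the estimand across space

When effects vary, the weights in (1) can be negative, and this could in principle reverse the sign of an effect. The next result rules this out asymptotically.

**Theorem 4.1** (The estimand of spatial regression). *Let $p=0$ and let Assumptions 2.1 and 2.2 hold. There are a constant $C$ and a function $\varepsilon(h)$ tending to zero as $h\to0$, neither depending on $n$, the sites or the treatment map, with the following property. For every admissible $h$ there is a probability measure $\pi_h$, determined without outcomes, such that*
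$$C^{-1}\Pi_h\le\pi_h\le C\,\Pi_h,\qquad\Big|\sum_{i:Z_i=1}w_i\phi(s_i)-\int\phi\,d\pi_h\Big|\le\varepsilon(h)\|\phi\|_{C^1}\quad\text{for all }\phi\in C^1 .$$
*Consequently, under Assumption 2.3 with $u$ and $\tau$ continuous on $\overline D$,*
$$\mathbb E\Big(\hat\tau-\int\tau\,d\pi_h\Big)^2\to0\quad\text{as }h\to0,$$
*uniformly over treatment maps.*

Under independent assignment with a continuous propensity score, $e_h$ estimates that score. Then $\Pi_h$ corresponds to the overlap weights of Angrist (1998) and Li, Morgan and Zaslavsky (2018).

When a smooth boundary separates the arms, $\Pi_h$ is supported within distance $h$ of it. The estimand is then an average of boundary effects, as in a geographic regression discontinuity design. Theorem 4.1 covers these two designs and every map between them, and the regression need not be told which one it faces.

## 5 Choosing the hyperparameters

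### 5.1 Maximum likelihood and REML

Let $\hat\tau_L$ be the GLS coefficient at any maximizer of the Gaussian likelihood, or of the restricted likelihood. The parameter $\kappa$ may be fixed or estimated within its interval, and we require $0\le t\le n^{-1}(Kr_n)^{-2m}$. With independent locations this upper limit grows polynomially in $n$. Write $\hat h\in[Kr_n,\infty]$ for the fitted bandwidth.

**Theorem 5.1** (Consistency of the fitted model). *Let Assumptions 2.1–2.4 hold with $r_n\to0$, and let $u$ and $\tau$ be continuous on $\overline D$. The following hold uniformly over treatment maps.*

*(i) If $\tau$ is constant, then $\hat\tau_L\to\tau$ in probability. If also $u\in C^\beta$ with $\beta<m-1/2$, then*
$$\mathbb E|\hat\tau_L-\tau|=O\big(n^{-\beta/(2\beta+d+1)}+r_n^\beta+(nr_n)^{-1/2}\big).$$

*(ii) If $p=0$, then $\hat\tau_L-\int\tau\,d\pi_{\tilde h}\to0$ in probability. Here $\tilde h=\min[\hat h,\max\{Kr_n,n^{-1/(d+2)}\}]$, and $\pi_{\tilde h}$ is evaluated at the fitted $\kappa$.*

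The fitted hyperparameters need not converge. The proof shows that the likelihood can select a large bandwidth only when a smaller one would barely change the coefficient.

### 5.2 The best bandwidth for a given map

A routine two-point argument shows that no other method improves on the bound in Corollary 3.2.

**Proposition 5.2** (Rate optimality of spatial regression). *Let $p=0$ and let Assumptions 2.1–2.3 hold, with constant $\tau$ and independent $N(0,\sigma_0^2)$ errors. Fix the sites, the treatment map and $\beta<m-1/2$. Suppose an admissible $h_*$ satisfies $Lh_*^\beta=\sigma_0N_{h_*}^{-1/2}$. Then the minimax absolute error for $\tau$ over $\|u\|_{C^\beta}\le L$ is of order $Lh_*^\beta$, and GLS with bandwidth $h_*$ attains it.*

If $\beta>d/2$ and $r_n\asymp(\log n/n)^{1/d}$, such an $h_*$ exists for every map once $n$ is large. The rate is $n^{-1/2}$ when $N_h\asymp n$, and $n^{-\beta/(2\beta+1)}$ in the least favorable case $N_h\asymp nh$.

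## 6 Other covariance structures

### 6.1 Conditional autoregressive and random effects models

Consider any graph on the sites, with Laplacian $L_G$ and degrees at most $\bar d$. The ICAR model with a nugget replaces $Q$ by $L_G(L_G+tI)^{-1}$. Let $E_Z\ge1$ be the number of edges joining a treated site to a control site.

**Proposition 6.1** (ICAR regression on evolving graphs). *With $p=0$, the implied weights are nonnegative. Moreover, for every $U\in\mathbb R^n$,*
$$|l^\top U|\le\Big(1+\frac{2\bar d}t\Big)^2\max_{i\sim j}|U_i-U_j|,\qquad\frac{t^2}{(t+2\bar d)^2E_Z}\le\sum_iw_i^2\le\frac{t+2\bar d}{E_Z}.$$

Fix $t>0$, and take any sequence of bounded-degree graphs whose longest edge shrinks to zero. The graphs need not be nested, and nearest-neighbor graphs on well-spread sites qualify. Suppose $u$ is continuous, $\tau$ is constant, and the errors are independent with a common positive variance. Then ICAR regression is mean-square consistent **if and only if** $E_Z\to\infty$.

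Random intercepts admit no guarantee of this kind. If treatment is constant within clusters of equal size, their GLS coefficient is the unadjusted difference in means.

### 6.2 An analytic covariance

Under exposure noise, the theorem of Gilbert, Ogburn and Datta (2025) holds for infinitely smooth kernels too. Without that noise, smoothness matters.

**Proposition 6.2** (Failure for a periodic Gaussian kernel). *Let the sites be the centers of a regular $k^d$ grid in $(0,1)^d$, with $k$ a multiple of four. Treat the sites whose first coordinate is below $1/2$. Take $p=0$, $t=1$ and the covariance function $\sum_{\xi\in\mathbb Z^d}e^{-|\xi|^2}\cos(2\pi\xi\cdot x)$. Then $\sum|w_i|\gtrsim\log\log n$. For some fixed continuous $u$, the bias of GLS is unbounded while its variance tends to zero.*

## 7 Practical considerations

First, the relevant sample size is $N_h$, which can be far smaller than $n$. We suggest reporting $h$, $N_h$ and $\sum|w_i|$, all of which are available at the design stage for given hyperparameters.

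Second, the coefficient generally does not estimate the average effect on the treated. A map of $\Pi_h$ shows the population it describes. Treated sites deep inside a treated region are not part of that population.

Third, consistency does not imply coverage. Suppose the effect is constant, $u\in C^\beta$ with $\beta<m-1/2$, and the errors are independent Gaussian with known variance. Because $\sum w_i^2\le1/\mathcal I$, the usual interval is asymptotically conservative when $h^\beta N_h^{1/2}\to0$. Likelihood tuning need not produce a bandwidth this small.

## 8 Discussion

For a binary treatment, Matérn regression removes continuous spatial confounding whatever the assignment mechanism. It estimates an average effect over the places where the two arms meet, and likelihood tuning preserves both properties.

Several limitations remain. Our site condition is stronger than the full-support condition of Gilbert, Ogburn and Datta (2025), and we exclude interference. The constants are not explicit, Theorem 4.1 gives no rate for $\varepsilon(h)$, and we do not claim that the rate in Theorem 5.1 is sharp. Nonnegativity of the estimand's weights is proved only without measured covariates. Finally, Proposition 6.2 concerns a periodic kernel, so the ordinary squared exponential case remains open.

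---

# Supplementary Materials

## A Notation and preliminary lemmas

We use the following standard properties of a bounded connected Lipschitz domain.

- For $x\in\overline D$ and $r\le1$, the set $B(x,r)\cap D$ contains a ball of radius $cr$.
- The $r$-neighborhood of $\partial D$ has volume $\lesssim r$ for $r\lesssim1$.
- Any two points of $D$ are joined by a curve in $D$ of length at most a constant times their distance.
- The $L^1$ Poincaré inequality holds.
- A single extension operator is bounded from $H^j(D)$ to $H^j(\mathbb R^d)$ for every integer $j\geq 0$ (Stein, 1970, Chapter VI).

In Sections A–C, lengths are measured in units of $h$. Put
$$\Omega=D/h,\qquad M=nh^d,\qquad\mu=M^{-1}\sum_i\delta_{s_i/h},\qquad A=\kappa^2h^2-\Delta,\qquad\mathcal L=A^m .$$
Write $e$ for the rescaled $e_h$, and set
$$\mathcal N=N_h/M=\int_\Omega e(1-e),\qquad\mathcal B=h^{1-d},\qquad J(f)=\int f^2d\mu+\langle\mathcal Lf,f\rangle .$$
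Then $\mu(B(x,R))\asymp R^d$ for $x\in\Omega$ and $1/K\le R\le1/h$. The $R$-neighborhood of $\partial\Omega$ has volume $\lesssim R\mathcal B$ for $R\lesssim1/h$.

The reproducing kernel Hilbert space of $S$ is $H^m=H^m(\mathbb R^d)$. The kernel ridge identity therefore reads
$$y^\top Qy=M\min_{f\in H^m}\Big\{\int(y-f)^2d\mu+\langle\mathcal Lf,f\rangle\Big\}. \tag{2}$$
The minimizer, which we call the *fit* to $y$, satisfies $Qy=y-f$ at the sites and $\mathcal Lf=(y-f)\mu$. Also $y^\top Py=\min_a(y-a\mathbf 1)^\top Q(y-a\mathbf 1)$ and $0\preceq P\preceq Q\preceq I$.

Let $|f|_{m,B}$ be the Sobolev–Slobodeckij seminorm of order $m$ on a ball $B$. Fubini's theorem gives
$$\int_{\mathbb R^d}|f|^2_{m,B(x,R)}\,dx\lesssim R^d\langle\mathcal Lf,f\rangle. \tag{3}$$
By the fractional Bramble–Hilbert lemma (Dupont and Scott, 1980) and Sobolev embedding, on each ball $B$ of radius $R$ there is a polynomial $q$ of degree less than $m$ with
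$$\sup_B|f-q|\lesssim R^{m-d/2}|f|_{m,B}. \tag{4}$$

Two facts about $A$ will be needed.

**(F1)** For an integer $j\ge0$ and $0\le\theta<1$, we have $\|A^{j+\theta}f\|\lesssim\|A^jf\|^{1-\theta}\|A^{j+1}f\|^\theta$ in both $L^1$ and $L^\infty$. For $\theta>0$ this follows from $A^\theta=c_\theta\int_0^\infty(I-e^{-sA})s^{-1-\theta}ds$, since $e^{-sA}$ is a contraction.

**(F2)** Away from the origin, the convolution kernels of $\mathcal L$ and $(\mathcal L+1)^{-1/2}$ are $\lesssim|x|^{-d-2m}$.

To prove (F2), note that both symbols $\varsigma$ satisfy $|\partial^\alpha\varsigma(\xi)|\le C_\alpha|\xi|^{2m-|\alpha|}$ for $|\alpha|>2m$, by the chain rule and uniformly in $h\le1$. Take an integer $j\in(2m,2m+1]$ and $|\alpha|=j$. The dyadic piece of $\partial^\alpha\varsigma$ at frequency $\varrho$ has inverse transform $\lesssim\varrho^{d+2m-j}\min\{1,(\varrho|x|)^{-d-1}\}$. Since $0<d+2m-j<d$, these pieces sum to $\lesssim|x|^{j-d-2m}$. Dividing by $|x|^j$ gives the claim.

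The first lemma is a sampling inequality of the type in Narcowich, Ward and Wendland (2005).

**Lemma A.1** (Sampling). *Let $x\in\Omega$, $1\le R\le1/h$ and $B=B(x,R)$.*

*(i) Every polynomial $q$ of degree at most $2m$ satisfies $\sup_Bq^2\lesssim R^{-d}\int_Bq^2d\mu$.*

*(ii) Every $f\in H^m$ satisfies $f(x)^2\lesssim J(f)$. Moreover, for all $R'\ge1$,*
$$\int_{\operatorname{dist}(y,\Omega)\le R'}f(y)^2\,dy\lesssim R'^{2m}J(f).$$

*Proof.* (i) The set $B\cap\Omega$ contains a ball of radius $cR$. By equivalence of norms on polynomials, $|q|\gtrsim\sup_B|q|$ on a smaller ball of radius $c'R$ inside it. For $K$ large, that ball has $\mu$-mass $\gtrsim R^d$.

(ii) Combining (i) with (4) gives
$$R^d\sup_Bf^2\lesssim\int_Bf^2d\mu+R^{2m}|f|^2_{m,B}.$$
Taking $R=1$ proves the first claim. If $2R'\le1/h$, take $R=2R'$, integrate over $x\in\Omega$, and use (3). Each $y$ within $R'$ of $\Omega$ lies in $B(x,R)$ for a set of $x$ of volume $\gtrsim R^d$, which gives the second claim. If $2R'>1/h$, use $(\kappa h)^{2m}\|f\|_2^2\le\langle\mathcal Lf,f\rangle$ instead. ∎

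**Lemma A.2** (A binary treatment cannot be smoothed away). *For $x\in\Omega$, $B=B(x,1)$, $a\in\mathbb R$ and $f\in H^m(B)$,*
$$\int_B(aZ-f)^2d\mu+|f|^2_{m,B}\gtrsim a^2e(x)\{1-e(x)\}.$$

*Proof.* By homogeneity, take $a=1$. By (4), it suffices to bound $V=\int_B(Z-q)^2d\mu$ from below for polynomials $q$ of degree less than $m$. There is nothing to prove if $V\ge c_0$, where $c_0\le1$ is a small constant.

Otherwise, Lemma A.1(i) gives $\sup_B|q|\lesssim1$. Since $Z$ is binary, $|q(1-q)|\lesssim|Z-q|$ at the sites in $B$. Applying Lemma A.1(i) to $q(1-q)$ gives $\sup_B|q(1-q)|\lesssim\sqrt{c_0}$, which is below $1/4$ when $c_0$ is small.

Thus $q\ne1/2$ on $B$, so $q$ stays on one side of $1/2$. For one of the two arms, every site in $B$ then has $|Z-q|>1/2$. Hence $V\ge\frac14\mu(B)\min\{e(x),1-e(x)\}$. ∎

**Lemma A.3** (Local averages of the treatment). *There are functions $g\in C^\infty(\Omega)$ and $g_0\in C_c^\infty(\Omega)$, with values in $[0,1]$, such that the following hold. Constants may depend on $\alpha$.*

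*(i) $|\partial^\alpha g(x)|+\int_{B(x,1/2)}|Z-g|\,d\mu\lesssim e(x)\{1-e(x)\}$ for $x\in\Omega$ and $|\alpha|\ge1$.*

*(ii) $\mathcal N\gtrsim\mathcal B$.*

*(iii) $\|\partial^\alpha g_0\|_\infty\lesssim1$, and $\int|Z-g_0|\,d\mu+\|\nabla g_0\|_1+\|\mathcal Lg_0\|_1\lesssim\mathcal N$.*

*Proof.* (i) Let $\varphi\ge0$ be smooth, supported in $B(0,1/2)$, and at least one on $B(0,1/4)$. Put $g=\{\varphi*(Z\mu)\}/(\varphi*\mu)$. The denominator is $\asymp1$ on $\Omega$ and has bounded derivatives.

On $B(x,1/2)\cap\Omega$, the function $g$ and its derivatives are $\lesssim e(x)$, while $1-g$ and its derivatives are $\lesssim1-e(x)$. The treated and control masses of this ball are $\lesssim e(x)$ and $\lesssim1-e(x)$. This proves (i). It also shows that
$$\int_{B(x,1/2)}|Z(y)-g(x)|\,\mu(dy)\lesssim e(x)\{1-e(x)\}.$$

(ii) Let $\bar g$ be the mean of $g$ over $\Omega$. Integrate the last display over $x\in\Omega$. Assumption 2.2 and the Poincaré inequality then give
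$$\eta h^{-d}\le\int|Z-\bar g|\,d\mu\lesssim\mathcal N+\int_\Omega|g-\bar g|\lesssim\mathcal N+h^{-1}\int_\Omega|\nabla g|\lesssim\mathcal N/h .$$

(iii) Let $g_0=\chi g$, where $\chi\in C_c^\infty(\Omega)$ takes values in $[0,1]$, has bounded derivatives, and equals one at distance more than $3$ from $\partial\Omega$. The remaining layer has volume and $\mu$-mass $\lesssim\mathcal B\lesssim\mathcal N$. Part (i) therefore gives $\int|Z-g_0|d\mu\lesssim\mathcal N$ and $\|\partial^\alpha g_0\|_1\lesssim\mathcal N$ for $|\alpha|\ge1$.

For integers $j\ge1$, it follows that $\|A^jg_0\|_1\lesssim\mathcal N+h^{2-d}\lesssim\mathcal N$. Since $m>1$, (F1) completes the proof. ∎

## B An $L^1$ bound for the residuals

Uniform $\ell_1$ bounds for kernel interpolation are known on closed manifolds (Hangelbroek, Narcowich and Ward, 2010). Here the domain has a rough boundary and $\mathcal L$ may be nonlocal. We first fill the exterior with artificial observations, and then bound the effect of removing them. The conjugation argument below follows ideas of Combes and Thomas (1973) and Jaffard (1990).

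Let $\tilde\mu=\mu+1_{\Omega^c}\,dx$, and let $C_k=k+[0,1)^d$ for $k\in\mathbb Z^d$. Note that $\tilde\mu(C_k)\lesssim1$.

**Lemma B.1** (Localization). *The operator $\mathcal L+\tilde\mu:H^m\to H^{-m}$ has a bounded inverse $\mathcal G$. Fix $a_1,a_2\ge0$ with $a_1+a_2<2m$. For nonempty sets $E_1,E_2$, put*
$$\omega(k)=\{1+\operatorname{dist}(k,E_1)\}^{a_1}\{1+\operatorname{dist}(k,E_2)\}^{-a_2}.$$
*Then, uniformly in $E_1$ and $E_2$, every signed measure $\zeta$ with $\sum_k|\zeta|(C_k)^2<\infty$ satisfies*
$$\sum_k\omega(k)^2\sup_{C_k}|\mathcal G\zeta|^2\lesssim\sum_k\omega(k)^2|\zeta|(C_k)^2 .$$

*Proof.* Let $\Lambda=(\mathcal L+1)^{-1/2}$, with kernel $\lambda$. Since $m>d/2$, we have $\|\lambda\|_2\lesssim1$. Together with (F2), this gives
$$\sup_{z\in C_k}\|\lambda(\cdot-z)\|_{L^2(C_j)}\lesssim\bar\lambda(j-k),\qquad\bar\lambda(k):=(1+|k|)^{-d-2m}. \tag{5}$$
On $L^2$, consider
$$T=\Lambda(\mathcal L+\tilde\mu)\Lambda=I+\Lambda(\tilde\mu-dx)\Lambda .$$
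By (5) and $\bar\lambda*\bar\lambda\lesssim\bar\lambda$, its blocks satisfy $\|1_{C_j}T1_{C_k}\|\lesssim\bar\lambda(j-k)$. Lemma A.1(ii) with $R'=1$ gives $T\succeq cI$. Hence $\mathcal G=\Lambda T^{-1}\Lambda$ exists and is bounded.

Define $\omega_\theta$ by multiplying both distances in $\omega$ by $\theta\in(0,1]$. For the moment, also cap both distances at finite levels. Let $\mathsf W$ multiply by $\omega_\theta(k)$ on $C_k$, and put $a=a_1+a_2$. Since $\omega_\theta(j)/\omega_\theta(k)\le(1+\theta|j-k|)^a$, the Schur test gives
$$\|\mathsf WT\mathsf W^{-1}-T\|\lesssim\sum_k\bar\lambda(k)\{(1+\theta|k|)^a-1\}.$$
The right side tends to zero with $\theta$ because $a<2m$. For a fixed small $\theta$, a Neumann series therefore gives $\|\mathsf WT^{-1}\mathsf W^{-1}\|\lesssim1$.

The sequence $\bar\lambda(k)(1+|k|)^a$ is summable. By (5), $\Lambda$ thus maps the weighted norm on the right of the claim boundedly into weighted $L^2$. It also maps weighted $L^2$ boundedly into the norm on the left. Finally, remove the second cap by dominated convergence and the first by monotone convergence, and use $\omega_\theta\asymp\omega$. ∎

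**Lemma B.2** (Stability). *Let $f$ be the fit to $y$, let $g_1\in C_c^\infty$, and put $v=f-g_1$ and $J_1=\int(y-g_1)^2d\mu+\langle\mathcal Lg_1,g_1\rangle$. Then $J(v)\le J_1$ and*
$$\int|v|\,d\mu+\int_\Omega|v|\lesssim\int|y-g_1|\,d\mu+\|\mathcal Lg_1\|_1+\sqrt{\mathcal BJ_1}.$$

*Proof.* The objective in (2) at $g_1$ equals its minimum plus $J(v)$, so $J(v)\le J_1$. The normal equation gives
$$v=\mathcal G\{(y-g_1)\mu-\mathcal Lg_1\}+\mathcal G(1_{\Omega^c}v).$$
It suffices to bound the sum of $\sup_{C_k}|v|$ over the cubes that meet $\Omega$.

For a measure $\zeta$ supported in one cube $C_j$, apply Lemma B.1 with $E_1=\{j\}$, $a_1=m$ and $a_2=0$. Since $m>d/2$, Cauchy–Schwarz gives $\sum_k\sup_{C_k}|\mathcal G\zeta|\lesssim|\zeta|(\mathbb R^d)$. By summation this holds for every finite measure, which handles the first term.

For the second term, take $E_1=\Omega^c$, $a_1=3/4$, $E_2=\Omega$ and $a_2=m+1/4$. This choice is allowed because $m+1<2m$. For $R\geq1$, at most $CR\mathcal B$ of the cubes meeting $\Omega$ lie within $R$ of $\Omega^c$. Summing over dyadic $R$ gives $\sum_{C_k\cap\Omega\ne\emptyset}\omega(k)^{-2}\lesssim\mathcal B$. Lemma A.1(ii), again summed over dyadic distances, gives
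$$\sum_k\omega(k)^2\Big(\int_{C_k\cap\Omega^c}|v|\Big)^2\lesssim\int_{\Omega^c}\frac{v(y)^2\,dy}{\{1+\operatorname{dist}(y,\Omega)\}^{2m+1/2}}\lesssim J(v).$$
Cauchy–Schwarz and Lemma B.1 bound the second term by $C\sqrt{\mathcal BJ(v)}$. ∎

## C Proof of Theorem 3.1

**Step 1: information.** Apply Lemma A.2 to $a+f$, for any constant $a$, and integrate over $x\in\Omega$. By (2) and (3), this gives $Z^\top PZ\gtrsim N_h$. Using $g_0$ in (2) gives $Z^\top QZ\lesssim N_h$. Lemma A.3(ii) says that $N_h\gtrsim nh$.

These bounds, with Assumption 2.4 when $p\ge1$, give $\mathcal I\asymp N_h$. Since $|l|^2\le l^\top Q^{-1}l=1/\mathcal I$, part (i) follows.

**Step 2: total weight.** Put $r=PZ=Q(Z-a\mathbf 1)$, where $a=\mathbf 1^\top QZ/\mathbf 1^\top Q\mathbf 1$. The largest eigenvalue of $S$ is $\lesssim n$, so $\mathbf 1^\top Q\mathbf 1\gtrsim nh^{2m}$. Also $a^2\mathbf 1^\top Q\mathbf 1\le Z^\top QZ$. Hence
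$$a^2h^{2m-d}\lesssim\mathcal N,\qquad|a|h^{2m-d}\lesssim h^{m-1/2}\sqrt{\mathcal N\mathcal B}\lesssim h^{m-1/2}\mathcal N. \tag{6}$$

Fix $\psi_0\in C_c^\infty(\mathbb R^d)$ equal to one on $D$, and let $\psi_h(x)=\psi_0(hx)$. By scaling, $\|\mathcal L\psi_h\|_1\lesssim h^{2m-d}$. Apply Lemma B.2 with $y=Z-a\mathbf 1$ and $g_1=g_0-a\psi_h$. By Lemma A.3 and (6), the fit is $f=g_0-a\psi_h+v$, where
$$J(v)+\int|v|\,d\mu+\int_\Omega|v|\lesssim\mathcal N. \tag{7}$$
At the sites, $r=Z-g_0-v$. Therefore $\|r\|_1\lesssim M\mathcal N=N_h$.

When $p\ge1$, it follows that $|X^\top PZ|\lesssim N_h$. Assumption 2.4 then gives $|\gamma|\lesssim N_h/n$, so
$$|X\gamma|\lesssim N_h/\sqrt n,\qquad\|PX\gamma\|_1\le\sqrt n\,|X\gamma|\lesssim N_h .$$
Dividing by $\mathcal I$ proves (ii).

**Step 3: smooth test functions.** Let $1\le R\le1/h$, and suppose $|\partial^\alpha\phi|\le C_\alpha R^{-|\alpha|}$ for all $\alpha$. We claim that
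$$|l^\top\phi|\lesssim R^{1/2-m}. \tag{8}$$
After multiplying by a cutoff, we may assume that $\phi$ vanishes at distance more than $R$ from $\Omega$. By (F1),
$$\|A^{m-1}\phi\|_\infty\lesssim R^{2-2m},\qquad\|A^{m-1}\nabla\phi\|_\infty\lesssim R^{1-2m},\qquad\|\mathcal L\phi\|_\infty\lesssim R^{-2m}.$$
By (F2), $|\mathcal L\phi(y)|\lesssim\operatorname{dist}(y,\Omega)^{-2m}$ when this distance exceeds $2R$. The normal equation gives
$$\int r\phi\,d\mu=\langle g_0,\mathcal L\phi\rangle-a\langle\mathcal L\psi_h,\phi\rangle+\langle v,\mathcal L\phi\rangle .$$

For the first term, write $\mathcal L=(\kappa^2h^2-\Delta)A^{m-1}$ and integrate by parts once. The term is $\lesssim h^{2-d}R^{2-2m}+\mathcal NR^{1-2m}\lesssim\mathcal NR^{1-2m}$.

The second term is $\lesssim h^{m-1/2}\mathcal N\le R^{1/2-m}\mathcal N$ by (6).

In the third term, $\Omega$ contributes $\lesssim R^{-2m}\mathcal N$ by (7). Divide the exterior into shells with outer distances $R_j=2^{j+1}R$ from $\Omega$, for $j\ge0$. On shell $j$ we have $|\mathcal L\phi|\lesssim R_j^{-2m}$, and $\int v^2\lesssim R_j^{2m}\mathcal N$ by Lemma A.1(ii). Its volume is $\lesssim R_j\mathcal B$ if $R_j\le1/h$, and $\lesssim R_j^d$ otherwise. By Cauchy–Schwarz, the shells together contribute
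$$\lesssim\sqrt{\mathcal N}\,\big(R^{1/2-m}\sqrt{\mathcal B}+h^{m-d/2}\big)\lesssim R^{1/2-m}\mathcal N .$$

Thus $|r^\top\phi|\lesssim R^{1/2-m}N_h$. For the covariates, (2) gives $\phi^\top Q\phi\le M\langle\mathcal L\phi,\phi\rangle\lesssim nR^{-2m}$. Hence $|\phi^\top PX\gamma|\lesssim R^{-m}N_h$, and (8) follows.

**Step 4: bias.** Return to the original units. A Littlewood–Paley decomposition writes $F=\sum_{j\ge0}F_j$, with $\|\partial^\alpha F_j\|_\infty\le C_\alpha\|F\|_{C^\beta}2^{j(|\alpha|-\beta)}$. Use (8) with $R=2^{-j}/h$ when $2^{-j}\ge h$, and use (ii) otherwise. Then
$$|l^\top F|\lesssim\|F\|_{C^\beta}\Big\{\sum_{2^{-j}\ge h}2^{-j\beta}(2^jh)^{m-1/2}+\sum_{2^{-j}<h}2^{-j\beta}\Big\}\lesssim h^\beta\|F\|_{C^\beta}.$$
This proves (iii).

For (iv), let $\delta$ be the maximum on its right side. Join two sites by a short curve in $D$. Place points along it at spacing $h/3$, and choose a site within $h/3$ of each. This chain gives $|U_i-U_j|\le C\delta(1+|s_i-s_j|/h)$.

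The function $F(x)=\min_i\{U_i+C\delta|x-s_i|/h\}$ is $C\delta/h$-Lipschitz and is within $C\delta$ of $U$ at the sites. Since $l^\top\mathbf 1=0$, we may subtract a constant and apply a cutoff, so that $\|F\|_{C^1}\lesssim\delta/h$. Now apply (iii) with $\beta=1$ to $F$, and (ii) to $U-F$. ∎

## D Proof of Theorem 4.1

Work in the original units, and let $\mathsf w=\sum_{Z_i=1}w_i\delta_{s_i}$. Consider any sequence of configurations with admissible $h\to0$. Write $N=N_h$ and
$$\mathcal E(f,f')=t^{-1}\langle(\kappa^2-\Delta)^mf,f'\rangle,\qquad\Gamma=\sqrt{tN}.$$
Since $N\gtrsim nh$, we have $\Gamma^2\gtrsim h^{1-2m}\to\infty$ and $nh^2=o(N)$.

Take $a,f,r,\psi_0$ from Section C, and put $F=f+a\psi_0$. Then $Z=r+F$ at the sites, and
$$\sum_ir_i\varphi(s_i)=\mathcal E(f,\varphi)\qquad\text{for all }\varphi\in H^m .$$
Step 1 of Section C and (6) give $|r|^2\lesssim N$ and $\|f\|_{H^m}+|a|\lesssim\Gamma$.

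**Step 1: the normalized fit tends weakly to zero.** Along a subsequence, $f/\Gamma$ converges weakly in $H^m$ to some $f_\infty$, and both $a/\Gamma\to a_\infty$ and $\kappa$ converge. Lemma A.1(ii) gives $\int_DF^2\lesssim1$. Hence $f_\infty=-a_\infty$ on $D$.

Because $\sum_ir_i=0$, it follows that $\mathcal E(f,f_\infty)=0$. Multiplying by $t/\Gamma$ and passing to the limit gives $f_\infty=0$, and therefore $a_\infty=0$. Every subsequence has a further subsequence with this limit. Thus $a=o(\Gamma)$, and $F/\Gamma\to0$ weakly.

**Step 2: localization.** Fix $\psi\in C_c^\infty(\mathbb R^d)$. Terms written $o(N)$ may depend on $\psi$. With $\langle\xi\rangle=(\kappa^2+|\xi|^2)^{1/2}$, the mean value theorem and Peetre's inequality give
$$\big|\langle\xi\rangle^{2m}-\langle\xi'\rangle^{2m}\big|\lesssim\langle\xi-\xi'\rangle^{2m}\langle\xi\rangle^m\langle\xi'\rangle^{m-1}.$$
Young's inequality on the Fourier side then yields
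$$|\mathcal E(F,\psi G)-\mathcal E(\psi F,G)|\le C_\psi t^{-1}\|F\|_{H^m}\|G\|_{H^{m-1}}.$$

Suppose that $\|G\|_{H^m}=O(\Gamma)$ and $\|G\|_{H^{m-1}}=o(\Gamma)$. The normal equation, the last bound and $a=o(\Gamma)$ give
$$\mathcal I\,\mathsf w(\psi^2)=\sum_i(\psi r)_i(\psi Z-G)_i+\mathcal E(\psi F,G)+o(N). \tag{9}$$
By Step 1 and Rellich's theorem, $G=\psi F$ qualifies. Therefore
$$\mathcal I\,\mathsf w(\psi^2)=\Theta+o(N),\qquad\Theta:=\sum_i(\psi Z-\psi F)_i^2+\mathcal E(\psi F,\psi F)=O(N). \tag{10}$$

**Step 3: comparison with overlap.** On a ball of radius $h$ about $x$, we have $\psi=\psi(x)+O(h)$. Apply Lemma A.2 with $a=\psi(x)$ to the function $\psi F$, and integrate over $x$. This gives $\Theta\ge cN\Pi_h(\psi^2)-O(nh^2)$.

For the reverse bound, let $G$ be the Stein extension of $\psi g$, where $g$ is the local average from Lemma A.3 in the original units. For $|\alpha|\ge1$, that lemma gives
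$$h^{|\alpha|}|\partial^\alpha(\psi g)|\le C|\psi|e_h(1-e_h)+C_\psi h\qquad\text{on }D .$$
Let $j=\lceil m\rceil$. Since $x^{2m}\le x^2+x^{2j}$ for $x\geq0$,
$$\mathcal E(G,G)\lesssim n\big(h^2\|\psi g\|_{H^1(D)}^2+h^{2j}\|\psi g\|_{H^j(D)}^2\big)\le CN\Pi_h(\psi^2)+o(N).$$
Lemma A.3(i) gives the same upper bound for $\sum_i(\psi Z-G)_i^2$.

Moreover, $\|G\|_2=O(1)$, so interpolation gives $\|G\|_{H^{m-1}}=o(\Gamma)$. Apply Cauchy–Schwarz in (9) and compare with (10):
$$\Theta\le\Theta^{1/2}\{CN\Pi_h(\psi^2)+o(N)\}^{1/2}+o(N).$$
Since $\mathcal I\asymp N$, we conclude that, for constants $c,C$ independent of $\psi$,
$$c\,\Pi_h(\psi^2)-o(1)\le\mathsf w(\psi^2)\le C\,\Pi_h(\psi^2)+o(1). \tag{11}$$

**Step 4: conclusion.** Suppose the bounded Lipschitz distance from $\mathsf w$ to the probability measures between $(c/2)\Pi_h$ and $2C\Pi_h$ stays above some $\delta_0>0$ along a sequence with $h\to0$.

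By Theorem 3.1(ii), we may pass to weak limits $\mathsf w_\infty$ and $\Pi_\infty$ on $\overline D$, both of mass one. Squares of smooth functions are uniformly dense among nonnegative continuous functions. Hence (11) implies $\mathsf w_\infty=\theta\,\Pi_\infty$ with $c\le\theta\le C$.

Choose a continuous $\theta'$ with values in $[c,C]$ and $\int|\theta-\theta'|\,d\Pi_\infty\le\delta$. For small $\delta$, the probability measures $\theta'\Pi_h/\Pi_h(\theta')$ eventually lie between $(c/2)\Pi_h$ and $2C\Pi_h$. By the Arzelà–Ascoli theorem, their bounded Lipschitz distance from $\mathsf w$ has limit superior at most $2\delta$. This is a contradiction when $2\delta<\delta_0$, which proves the first assertion.

The second assertion follows from (1) and Theorem 3.1(i)–(iii), after approximating $u$ and $\tau$ uniformly by smooth functions. ∎

## E Proofs of Theorem 5.1 and Proposition 5.2

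### Proof of Theorem 5.1

Both likelihoods and the coefficient are unaffected by $b$, so take $b=0$. Let $W=(\mathbf 1,Z,X)$.

**Step 1: the determinant.** Let $f$ be the fit to the $i$th coordinate vector, in rescaled units. Then $(I-Q)_{ii}=f(s_i/h)=MJ(f)$, while $f(s_i/h)^2\lesssim J(f)$ by Lemma A.1(ii). Thus $(I-Q)_{ii}\lesssim1/M$, and
$$\operatorname{tr}(I-Q)\lesssim h^{-d}\qquad\text{for admissible }h. \tag{12}$$
Let $\ell(t)=\log\det(I+tS)$. We have $t\ell'(t)=\operatorname{tr}(I-Q)$ and $\ell(1/n)\le\operatorname{tr}S/n\lesssim1$. Integrating (12) gives $\ell(t)\lesssim h^{-d}$.

**Step 2: a deterministic comparison.** Fix $\kappa$ at its fitted value. Let $\mathcal R(t)=\min_\vartheta(Y-W\vartheta)^\top Q_t(Y-W\vartheta)$, with minimizer $\hat\vartheta_t$. If $Y$ lies in the column space of $W$, all coefficients agree, so assume that it does not.

After profiling $\sigma^2$, each method minimizes $n'\log\mathcal R(t)+\ell_*(t)$. For maximum likelihood, $n'=n$ and $\ell_*=\ell$. For REML, $n'=n-p-2$ and $\ell_*=\log\det(I+tO^\top SO)$, where $O$ is an orthonormal basis of the orthogonal complement of $W$. By eigenvalue interlacing, $0\le\ell_*\le\ell$ in both cases.

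Let $h_1$ be admissible, with corresponding value $t_1$, and suppose $\hat t\le t_1$. Optimality gives $n'\log\{\mathcal R(\hat t)/\mathcal R(t_1)\}\le\ell(t_1)$. Since $1-1/x\le\log x$ and $\mathcal R(\hat t)\le|Y|^2$,
$$\mathcal R(\hat t)-\mathcal R(t_1)\le|Y|^2\ell(t_1)/n' .$$
On the other hand, $Q_{\hat t}\succeq Q_{t_1}$. Therefore
$$\mathcal R(\hat t)\ge(Y-W\hat\vartheta_{\hat t})^\top Q_{t_1}(Y-W\hat\vartheta_{\hat t})\ge\mathcal R(t_1)+\mathcal I(t_1)(\hat\tau_{\hat t}-\hat\tau_{t_1})^2 .$$
Write $\hat\tau(h)$ for the coefficient at bandwidth $h$, and put $\tilde h=\min(\hat h,h_1)$. Step 1 and Theorem 3.1(i) give, whether or not $\hat t\le t_1$,
$$|\hat\tau_L-\hat\tau(\tilde h)|\lesssim\Big(\frac{|Y|^2}{n'}\Big)^{1/2}(nh_1^{d+1})^{-1/2}. \tag{13}$$

**Step 3: noise, uniformly in the hyperparameters.** Put $V=I+tS$ and $P_W=Q-QW(W^\top QW)^{-1}W^\top Q$. Let $\partial_1$ and $\partial_2$ denote differentiation in $\log t$ and $\kappa$. The spectral formula for $S$ shows that $\partial_1V$, $\partial_2V$ and $\partial_1\partial_2V$ lie between $-CV$ and $CV$. Also,
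$$\partial l=-P_W(\partial V)l,\qquad\partial P_W=-P_W(\partial V)P_W,\qquad\|V^{1/2}P_WV^{1/2}\|\le1 .$$
Since $V\succeq I$ and $l^\top Vl=1/\mathcal I$, each of $l,\partial_1l,\partial_2l,\partial_1\partial_2l$ has Euclidean norm $\lesssim(nh)^{-1/2}$.

Divide the admissible range of $\log t$ into intervals of length between one and two. On each resulting rectangle in $(\log t,\kappa)$, the fundamental theorem of calculus gives, for $\Xi=l^\top\epsilon$,
$$\sup|\Xi|\lesssim\iint\big(|\Xi|+|\partial_1\Xi|+|\partial_2\Xi|+|\partial_1\partial_2\Xi|\big).$$
If $\kappa$ is fixed, use the one-dimensional version. Taking expectations and summing the geometric series yields
$$\mathbb E\sup_{h\text{ admissible},\,\kappa}|l^\top\epsilon|\lesssim\sigma_0(nr_n)^{-1/2}. \tag{14}$$
Assumption 2.1, applied at a site, gives $r_n\gtrsim n^{-1/d}$. Hence this bound tends to zero.

**Step 4: conclusion.** Take $h_1=\max\{Kr_n,n^{-1/(d+2)}\}$. Since $\mathbb E|Y|^2=O(n)$, the right side of (13) tends to zero in mean. The bounds of Theorems 3.1 and 4.1 are deterministic and uniform over admissible $h\le h_1$ and over $\kappa$. They therefore apply at the fitted values. Together with (14), they prove both consistency statements.

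For the rate, take $h_1=\max\{Kr_n,n^{-1/(2\beta+d+1)}\}$. Then $(nh_1^{d+1})^{-1/2}\le h_1^\beta$. Combining (13), (14) and Theorem 3.1(iii) completes the proof. ∎

### Proof of Proposition 5.2

The upper bound is Corollary 3.2. For the lower bound, take $h=h_*$ and $\delta=cLh^\beta$. Compare $(\tau,u)=(\delta,0)$ with $(\tau,u)=(0,\delta g_0(\cdot/h))$.

By Lemma A.3(iii), the second confounder has $C^\beta$ norm at most $L$ when $c$ is small. The Kullback–Leibler divergence between the two laws is $\lesssim\delta^2N_h/\sigma_0^2=c^2$. Le Cam's two-point inequality therefore gives a risk $\gtrsim\delta$.

For the existence claim following the proposition, note that $h\mapsto N_h$ is continuous by dominated convergence. Since $nh\lesssim N_h\lesssim n$, the quantity $Lh^\beta N_h^{1/2}$ tends to zero at $h=Kr_n$ and to infinity at $h=1$. It therefore equals $\sigma_0$ in between. ∎

## F Proofs of Propositions 6.1 and 6.2

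### Proof of Proposition 6.1

Put $\mathsf P=I-L_G/\bar d$ and $\theta=\bar d/(\bar d+t)$. Then $Q=I-H$, where $H=(1-\theta)\sum_{k\ge0}\theta^k\mathsf P^k$ is symmetric and stochastic. Since $Q\mathbf 1=0$, we have $l=QZ/(Z^\top QZ)$. The weights are thus nonnegative, and
$$l^\top U=\frac{\sum_{Z_i=1,\,Z_j=0}H_{ij}(U_i-U_j)}{Z^\top QZ}.$$

From $\|L_G\|\le2\bar d$ and $Z^\top L_GZ=E_Z$, we obtain
$$\frac{E_Z}{t+2\bar d}\le Z^\top QZ\le\frac{E_Z}{t}.$$
The vector $L_GZ$ has integer entries, so $|L_GZ|^2\ge Z^\top L_GZ=E_Z$. Hence $E_Z/(t+2\bar d)^2\le|QZ|^2\le Z^\top QZ$. These inequalities give both bounds on $\sum w_i^2$.

A walk from a treated site to a control site must cross from the treated arm to the control arm at some step. Counting measure is invariant under $\mathsf P$, so $\sum_{Z_i=1,Z_j=0}(\mathsf P^k)_{ij}\le kE_Z/\bar d$. In $k$ steps, $U$ changes by at most $k\delta$, where $\delta=\max_{i\sim j}|U_i-U_j|$. The numerator of $l^\top U$ is therefore at most
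$$\frac{\delta E_Z}{\bar d}(1-\theta)\sum_kk^2\theta^k=\frac{\delta E_Z(t+2\bar d)}{t^2}$$
in absolute value. Dividing by the lower bound on $Z^\top QZ$ completes the proof. ∎

### Proof of Proposition 6.2

On the grid,
$$Z-\tfrac12=\sum_{j\text{ odd},\,1\le j<k/2}b_j\sin(2\pi jx_1),\qquad b_j=\frac2{k\sin(\pi j/k)}\asymp\frac1j .$$
Constants and these sines are eigenvectors of $S$. The $j$th sine has eigenvalue $\asymp ne^{-j^2}$.

Put $j_*=\sqrt{\log n}$. The corresponding eigenvalues $q_j$ of $Q$ satisfy $q_j\asymp1$ for $j\ge j_*$, and $q_j\lesssim e^{-j_*(j_*-j)}$ for $j<j_*$. Hence $\mathcal I=\frac n2\sum_jb_j^2q_j\asymp n/j_*$. In particular, the variance tends to zero.

Let $j_0$ be an odd integer within one of $j_*$, and define
$$U(x)=\sum_{1\le i\le j_*/4}\frac{\sin\{2\pi(j_0+2i)x_1\}-\sin\{2\pi(j_0-2i)x_1\}}{i}=2\cos(2\pi j_0x_1)\sum_{1\le i\le j_*/4}\frac{\sin(4\pi ix_1)}i .$$
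The partial sums of $\sum_i\sin(ix)/i$ are uniformly bounded, so $\|U\|_\infty\lesssim1$. For large $n$,
$$l^\top U=\frac n{2\mathcal I}\sum_{1\le i\le j_*/4}\frac{b_{j_0+2i}q_{j_0+2i}-b_{j_0-2i}q_{j_0-2i}}i\gtrsim\log j_* .$$
Thus $\|l\|_1\gtrsim\log\log n$. The uniform boundedness principle on $C([0,1]^d)$ supplies a continuous $u$ for which $l^\top u$ is unbounded. ∎

## G A sufficient condition for Assumption 2.4

Given the sites and treatments, suppose the $X_i\in[-1,1]^p$ are independent, with covariance matrices at least $c_1I$. Write $X=\bar X+\tilde X$, where $\bar X$ is the conditional mean, and put $\|y\|_P^2=y^\top Py$.

Fix $\kappa$ and an admissible $h$. By (12) and $r_n\gtrsim n^{-1/d}$, we have $\operatorname{tr}P\ge n/2$ when $K$ and $n$ are large. Hence $\mathbb E\,\tilde X^\top P\tilde X\succeq(c_1n/2)I$.

The entries of $\tilde X^\top P\tilde X$ and $\bar X^\top P\tilde X$ have variance $O(n)$. Those of $Z^\top P\tilde X$ have variance $O(N_h)$. By Chebyshev's inequality, for any fixed $\delta>0$, the following hold with probability $1-O(1/n)$:
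$$\tilde X^\top P\tilde X\succeq(c_1n/4)I,\qquad\|\bar X^\top P\tilde X\|\le\delta n,\qquad|Z^\top P\tilde X|\le\delta\sqrt{nN_h}.$$

Step 1 of Section C gives $\|Z\|_P^2\asymp N_h$, without using Assumption 2.4. Also $\|\bar Xc\|_P^2\le pn|c|^2$. Therefore
$$\|aZ+\bar Xc\|_P^2+(c_1n/4)|c|^2\gtrsim a^2N_h+n|c|^2,$$
with a constant that also depends on $c_1$. For small $\delta$, the cross terms are at most half of this lower bound. This proves the required inequality at the chosen $(h,\kappa)$.

When $h$ changes by at most a factor of two, or $\kappa$ varies in its interval, the form $P$ changes by a bounded factor. So does $N_h\asymp Z^\top PZ$. A union bound over $O(\log n)$ dyadic bandwidths completes the proof. ∎
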